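\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage{microtype}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\cont}{\mathfrak c}
\newcommand{\comp}[1]{#1^{\wedge}_{\Q}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator*{\holim}{holim}

\title{Surfaces, products, and the rational badness of wedges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
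Suppose that $A$ and $X$ are connected based CW complexes, that
$H_1(A;\Q)\neq0$, and that the reduced rational homology of $X$ begins in
degree $n$. Golub proved that the Bousfield--Kan $\Q$-completion of
$A\vee X$ has at least $2^{\aleph_0}$ rational homology classes of degree
$2n$ that are independent modulo those of $A\vee X$. We give a short
proof that covers all $n\geq1$ at once and uses no Lie models. The classes
come from surfaces in the pronilpotent completion of a free group,
multiplied by a fixed manifold, and one cup square detects them.
\end{abstract}

\maketitle

\section{Rational completion and the statement of the theorem}
\label{sec:intro}

The \emph{Bousfield--Kan $\Q$-completion} $\comp Y$ of a based space $Y$
is obtained by resolving the singular complex of $Y$ with the reduced free
$\Q$-vector space monad and totalizing \cite[Chapter~I]{BK}. It comes with
a natural map $\eta_Y:Y\to\comp Y$. One calls $Y$ \emph{$\Q$-good} when
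$\eta_Y$ is a rational homology equivalence, and \emph{$\Q$-bad} when it
is not. The same terms are used for other coefficient rings.

Nilpotent spaces are good, but very small wedges can be bad. Bousfield
showed that $S^1\vee S^1$ is $\Z$-bad \cite{B77} and that $S^1\vee S^n$ is
$\Z/p$-bad for $n\geq1$ \cite{B92}. Ivanov and Mikhailov settled the
rational case of $S^1\vee S^1$ \cite{IM}. Golub \cite{Golub} then treated
general wedges. He describes the completion by a complete differential
graded Lie algebra, using \cite{FFM}, and constructs cycles in a combined
bar and Chevalley--Eilenberg complex. The case $n=1$ is deduced there from
\cite{IM}, and a further argument replaces the circle by $A$.

Our purpose is to prove Golub's theorem directly. Homology and cohomology
are rational unless other coefficients are shown, and
$\cont=2^{\aleph_0}$.

\begin{theorem}\label{thm:main}
Let $Y=A\vee X$, where $A$ and $X$ are connected based CW complexes and
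$H_1(A)\neq0$. Let $n\geq1$, and assume that either
\begin{enumerate}
\item[(a)] the Hurewicz homomorphism $\pi_n(X)\to H_n(X)$ is nonzero, or
\item[(b)] $n$ is the least degree in which $\widetilde H_*(X)$ is nonzero.
\end{enumerate}
Then
\[
 \dim_\Q\coker\bigl(H_{2n}(\eta_Y):H_{2n}(Y)\to H_{2n}(\comp Y)\bigr)
 \geq\cont .
\]
Hence $\dim_\Q H_{2n}(\comp Y)\geq\cont$, and $Y$ is $\Q$-bad.
\end{theorem}

This contains both assertions of \cite[Theorem~1.1]{Golub}, where $A=S^1$,
and both assertions of \cite[Corollary~1.3]{Golub}. In (a) we do not need
the hypothesis, made there, that $X$ is simply connected. We also recover
\cite[Corollaries~1.2 and~8.2]{Golub}.

\begin{corollary}\label{cor:criterion}
For $A$ and $X$ connected with $H_1(A)\neq0$, the wedge $A\vee X$ is
$\Q$-good exactly when $A$ is $\Q$-good and $X$ is rationally acyclic.
\end{corollary}

\begin{proof}
If $X$ is not rationally acyclic, case (b) applies. If it is, then
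$A\to A\vee X$ is a rational homology equivalence. By property (C1) below,
the two spaces are then both good or both bad.
\end{proof}

The idea of the proof is that $S^n$ is swept out by a family of loops
parametrized by $S^{n-1}$. A loop in $A$ and two copies of a sphere in $X$
therefore give a map
\[
 BF\times M\longrightarrow Y,\qquad M=S^{n-1}\times S^{n-1},
\]
where $F$ is the free group on $a,b_1,b_2$. (For $n=1$, a point serves as
$M$.) Completion preserves products, so this map extends to
$BG\times M\to\comp Y$, where $G$ is the pronilpotent completion of $F$.
Every class in $H_2(G)$, multiplied by $[M]$, thus gives a class in
$H_{2n}(\comp Y)$. No description of $\comp Y$ is required.

Classes in $H_2(G)$ are easy to find. Any two elements $x,y$ of the
commutator subgroup of $G$ satisfy a relation
\[
 [x,y]\,[a,u_0]\,[b_1,u_1]\,[b_2,u_2]=1,
\]
which defines a surface of genus four. We never compute the $u_i$.
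Instead we use a twisted cup square that vanishes on $Y$ and on the three
handles containing a generator, so that it sees only the handle $(x,y)$.

Several ingredients are borrowed. The module $\Q[[t]]$, together with the
use of a countable subfield of $\Q((t))$ and an involution, comes from
\cite[Proposition~2.1]{IM}. Commutator relations in a completed free group
are also the source of the cycles in \cite[Proposition~4.1]{IM}. The space
$T$ in Lemma~\ref{lem:extension} is the target used in
\cite[Section~4]{Golub}. Lemma~\ref{lem:commutators} is classical; it is
Serre's approximation argument for pro-$p$ groups, see
\cite[Chapter~1]{DDMS} and compare \cite[\S13]{B77}. Much more is known
about the integral homology of $G$ \cite{B77,BIM,IIKM}, but we use none of
it. What we add is the reduction to $G$ by a product, and the choice of a
pairing that makes explicit cycles unnecessary.

Section~\ref{sec:extension} lists the four properties of completion that
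we quote and derives two extension lemmas.
Section~\ref{sec:pairing} defines the pairing, and
Section~\ref{sec:surfaces} evaluates it on surfaces. Case (a) is proved in
Section~\ref{sec:spherical}, and Section~\ref{sec:bottom} reduces case (b)
to it.

\section{Extending maps and classes to the completion}
\label{sec:extension}

We work with based spaces, maps and homotopies, and invert weak
equivalences as usual. Write $[x,y]=xyx^{-1}y^{-1}$, and let $\gamma_k$
denote the $k$th term of the lower central series. The following facts are
all that we use about completion.

\begin{enumerate}
\item[(C1)] The completion of a rational homology equivalence is a weak
equivalence \cite[I.5.5]{BK}.
\item[(C2)] The projections induce a weak equivalence
$\comp{(Z\times Z')}\to\comp Z\times\comp{(Z')}$ \cite[I.7.2]{BK}.
\item[(C3)] For a finitely generated free group $F$, the space
$\comp{(BF)}$ is a $K(\widehat F_\Q,1)$, where
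$\widehat F_\Q=\varprojlim_k(F/\gamma_kF)\otimes\Q$ is the limit of the
Malcev completions, and $\eta$ induces the canonical map
$F\to\widehat F_\Q$ \cite[IV.5.3]{BK}.
\item[(C4)] Let $Z$ be connected. Suppose that each $\pi_i(Z)$, $i\geq1$,
has a finite filtration by $\pi_1(Z)$-invariant subgroups whose successive
quotients are $\Q$-vector spaces with trivial action. Then $\eta_Z$ is a
weak equivalence \cite[III.5]{BK}.
\end{enumerate}

From now on, $F$ is the free group on $a,b_1,b_2$, and
\[
 G=\varprojlim_k F/\gamma_kF .
\]
Classifying spaces and homology of $G$ refer to $G$ as a discrete group.

\begin{lemma}[Extending a family of loops]\label{lem:product}
Let $M$ be a finite complex and $\Theta:BF\times M\to Y$ a map. There is a
map $\widehat\Theta:BG\times M\to\comp Y$ whose composite with
$BF\times M\to BG\times M$ is homotopic to $\eta_Y\Theta$.
\end{lemma}

\begin{proof}
The homomorphism $F\to\widehat F_\Q$ factors through $G$. By (C3),
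$\eta_{BF}$ therefore factors through $BG$. Using (C2), take the composite
\[
 BG\times M\longrightarrow\comp{(BF)}\times\comp M
 \simeq\comp{(BF\times M)}
 \xrightarrow{\ \comp\Theta\ }\comp Y.\qedhere
\]
\end{proof}

Let $P=\Q[[t]]$, and let $q\in\Gamma=(\Q,+)$ act on $P$ as multiplication
by $e^{qt}$. A homomorphism from a fundamental group to $\Gamma$ makes $P$
a local coefficient system.

\begin{lemma}[Extending a twisted class]\label{lem:extension}
Let $Y$ be a connected CW complex, $\chi:\pi_1(Y)\to\Gamma$ a
homomorphism, and $\beta_0\in H^n(Y;P)$ with $n\geq1$. Then $\chi$ extends
to $\pi_1(\comp Y)$ in such a way that $\beta_0=\eta_Y^*\beta$ for some
$\beta\in H^n(\comp Y;P)$.
\end{lemma}

\begin{proof}
Form the Borel constructions
\[
 T=E\Gamma\times_\Gamma K(P,n),\qquad
 T_k=E\Gamma\times_\Gamma K(P/t^kP,n).
\]
The twisted Eilenberg--Mac Lane space $T$ represents cohomology with local
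coefficients \cite{Gitler}: the pair $(\chi,\beta_0)$ is pulled back from
a universal pair on $T$ along a map $f:Y\to T$. It suffices to extend $f$
over $\comp Y$, up to homotopy.

Since $\Gamma$ acts trivially on each $t^jP/t^{j+1}P$, property (C4)
applies to $T_k$. Since $P$ is the limit of the surjective tower $P/t^kP$,
the map $T\to\holim_kT_k$ is an isomorphism on homotopy groups. Hence the
composite
\[
 T\xrightarrow{\ \eta_T\ }\comp T\longrightarrow\holim_k\comp{(T_k)}
\]
is a weak equivalence. So $\eta_T$ has a left homotopy inverse $r$, and
$r\circ\comp f$ extends $f$.
\end{proof}

\section{A pairing on power series}
\label{sec:pairing}

Let $\K\subset\Q((t))$ be the subfield generated by the series $e^{qt}$,
$q\in\Q$. It is countable, and it is stable under the automorphism
$\overline{f(t)}=f(-t)$. The set
\[
 S=\Bigl\{\,\sum_{j\geq1}\varepsilon_j(e^t-1)^j:
   \varepsilon_j\in\{0,1\}\Bigr\}\subset P
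\]
has cardinality $\cont$. Fix $h\in S\smallsetminus\K$ and a $\K$-linear
map $\psi:\Q((t))\to\K$ with $\psi(1)=0$ and $\psi(h)=1$. Put
\[
 W=\Q((t))/(\K+\K h),
\]
write $[f]$ for the class of $f$ in $W$, and define a $\Q$-bilinear map
\[
 P\times P\longrightarrow W,\qquad
 \pair f{f'}=\bigl[\,\overline{\psi(f')}\,f\,\bigr].
\]

\begin{lemma}[Properties of the pairing]\label{lem:pairing}
The pairing is $\Gamma$-invariant, and every $f\in P$ satisfies
\begin{equation}\label{eq:pairing}
 \pair 1f=\pair f1=\pair hf=0,\qquad \pair fh=[f].
\end{equation}
The classes $[g]$ with $g\in S$ span a subspace of dimension $\cont$ over
$\Q$.
\end{lemma}

\begin{proof}
Invariance follows from
$\overline{\psi(e^{qt}f')}=e^{-qt}\,\overline{\psi(f')}$, and
\eqref{eq:pairing} is read off from the definition. Because $\K+\K h$ is
countable, the image of $S$ in $W$ has cardinality $\cont$. The span of
such a set over the countable field $\Q$ has dimension $\cont$.
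\end{proof}

Thus the cup product of two classes with local coefficients $P$ can be
taken with values in the trivial module $W$.

\section{Surfaces in the completed free group}
\label{sec:surfaces}

Put $G_k=\ker(G\to F/\gamma_kF)$. Then $G/G_k=F/\gamma_kF$, so
$[G,G_k]\subseteq G_{k+1}$, and $G$ is complete for this filtration.

\begin{lemma}[Three commutators suffice]\label{lem:commutators}
For $k\geq1$, each $w\in G_{k+1}$ can be written as
\[
 w=[a,u_0]\,[b_1,u_1]\,[b_2,u_2],\qquad u_0,u_1,u_2\in G_k.
\]
Consequently $G_k=\gamma_kG$.
\end{lemma}

\begin{proof}
Suppose that the equation holds modulo $G_{j+1}$ for some $j\geq k$. This
is so for $j=k$ with all $u_i=1$. Modulo $G_{j+2}$, the error lies in the
central subgroup $\gamma_{j+1}F/\gamma_{j+2}F$. That subgroup is generated
by the values of the biadditive commutator map
\[
 F/\gamma_2F\times\gamma_jF/\gamma_{j+1}F
 \longrightarrow\gamma_{j+1}F/\gamma_{j+2}F .
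\]
Expanding in the first variable, we can write the error as
$[a,v_0][b_1,v_1][b_2,v_2]$ with $v_i\in\gamma_jF$. For $s\in G$ we have
$[s,u_iv_i]\equiv[s,u_i][s,v_i]$ modulo $G_{j+2}$, and the last factor is
central there. Replacing $u_i$ by $u_iv_i$ therefore solves the equation
modulo $G_{j+2}$. These approximations converge in $G_k$ to a solution.
The last assertion follows by induction on $k$.
\end{proof}

Let $V$ be a finite-dimensional $\Q$-vector space with a bilinear form
$\mu$ and two vectors $e_1,e_2$ such that $\mu(e_1,e_2)=1$. The
$\Gamma$-module $U=P\otimes V$ carries the invariant $W$-valued pairing
\begin{equation}\label{eq:U-pairing}
 (f\otimes e)\cdot(f'\otimes e')=\mu(e,e')\pair f{f'}.
\end{equation}

\begin{proposition}[Cup squares on surfaces]\label{prop:surfaces}
Let $G$ act on $U$ through a homomorphism $\omega:G\to\Gamma$, and let
$\partial:G\to U$ be a crossed homomorphism. Assume that
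\begin{equation}\label{eq:values}
 \omega(a)=1,\quad\omega(b_i)=0,\qquad
 \partial(a)=0,\quad\partial(b_i)=1\otimes e_i\qquad(i=1,2).
\end{equation}
Then for every $g\in S$ the class $\partial\cup\partial\in H^2(G;W)$
takes the value $[g]$ on some element of $H_2(G)$.
\end{proposition}

\begin{proof}
Consider the homomorphism $\rho=(\partial,\omega):G\to U\rtimes\Gamma$.
For $v\in U$ we have $[\rho(a),v]=(e^t-1)v$. Moreover
$\gamma_{k+1}(U\rtimes\Gamma)\subseteq t^kU$ for $k\geq1$, so
Lemma~\ref{lem:commutators} gives
\begin{equation}\label{eq:continuity}
 \rho(G_{k+1})\subseteq t^kU\qquad(k\geq1).
\end{equation}

Set $c_{i,0}=b_i$ and $c_{i,j}=[a,c_{i,j-1}]\in G_{j+1}$, so that
$\rho(c_{i,j})=(e^t-1)^j\otimes e_i$. Given
$f=\sum_{j\geq1}\varepsilon_j(e^t-1)^j\in S$, the product
$c_{i,1}^{\varepsilon_1}c_{i,2}^{\varepsilon_2}\cdots$ converges in $G_2$.
By \eqref{eq:continuity}, applied to its tails, $\rho$ sends it to
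$f\otimes e_i$. In particular there are $x,y\in G_2$ with
\[
 \rho(x)=g\otimes e_1,\qquad\rho(y)=h\otimes e_2 .
\]
Lemma~\ref{lem:commutators}, applied to $[x,y]^{-1}\in G_3$, yields
\begin{equation}\label{eq:relation}
 [x,y]\,[a,u_0]\,[b_1,u_1]\,[b_2,u_2]=1,\qquad u_0,u_1,u_2\in G_2.
\end{equation}
This relation defines a map $\Sigma\to BG$ from the closed oriented
surface of genus four. We evaluate $\partial\cup\partial$ on its
fundamental class.

Apart from $a$, all the entries in \eqref{eq:relation} are sent by $\rho$
into the abelian group $U$. Three of the commutators are thus killed by
$\rho$, and what remains of the relation is $(e^t-1)\rho(u_0)=0$. Hence
$\rho(u_0)=0$. All four pairs now commute in $U\rtimes\Gamma$, so
$\Sigma\to B(U\rtimes\Gamma)$ factors, up to homotopy, through the pinch
map onto a wedge of four tori. The class $\partial$ is pulled back from
the crossed homomorphism $(v,q)\mapsto v$ on $U\rtimes\Gamma$. The value
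we want is therefore a sum of four contributions, one for each torus.

The torus of $(a,u_0)$ maps through a circle and contributes zero. On the
torus of a pair $v,v'\in U$, the coefficients are untwisted and the cup
square has the value $v\cdot v'-v'\cdot v$, up to a sign fixed by the
orientation. By \eqref{eq:pairing}, this is zero for $(b_1,u_1)$ and
$(b_2,u_2)$, where $v=1\otimes e_i$. For $(x,y)$ it is
\[
 \mu(e_1,e_2)\pair gh-\mu(e_2,e_1)\pair hg=[g].\qedhere
\]
\end{proof}

\section{The completion map when $X$ has a spherical class}
\label{sec:spherical}

\begin{proof}[Proof of Theorem~\ref{thm:main} in case \textup{(a)}]
Choose $\sigma:S^n\to X$ and $\xi\in H^n(X,*)$ such that $\sigma^*\xi$ is
the standard generator. Since $H_1(A)\neq0$, we can also choose a loop
$\alpha:S^1\to A$ and a homomorphism $\chi:\pi_1(A)\to\Gamma$ with
$\chi(\alpha)=1$. Extend $\chi$ to $\pi_1(Y)$ by zero on $\pi_1(X)$.

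\smallskip\noindent\emph{Step 1: a linear map on the cokernel.}
Let $\beta_0$ be the image of $\xi$ under
\[
 H^n(X,*;\Q)\longrightarrow H^n(X,*;P)\cong H^n(Y,A;P)
 \longrightarrow H^n(Y;P),
\]
where the first arrow is induced by the inclusion of the constants. Extend
$\beta_0$ to $\beta\in H^n(\comp Y;P)$ by Lemma~\ref{lem:extension}, and
define
\[
 \kappa:H_{2n}(\comp Y)\longrightarrow W,\qquad
 \kappa(z)=(\beta\cup\beta)(z).
\]
The class $\beta_0\cup\beta_0$ comes from the class
$\xi^2\otimes\pair11=0$ in $H^{2n}(X,*;W)\cong H^{2n}(Y,A;W)$. Hence
$\kappa$ factors through $\coker H_{2n}(\eta_Y)$. By
Lemma~\ref{lem:pairing}, it remains to show that the image of $\kappa$
contains $[g]$ for every $g\in S$.

\smallskip\noindent\emph{Step 2: a family of loops.}
For $n\geq2$, let $M=S^{n-1}\times S^{n-1}$, with projections
$p_1,p_2:M\to S^{n-1}$. For $n=1$, let $M$ be a point, and let $p_1=p_2$
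send it to the non-base point of $S^0$. In both cases $M$ is a closed
manifold of dimension $2n-2$. Put $V=H^{n-1}(M)$, let $e_i\in V$ be the
pullback by $p_i$ of the generator of $\widetilde H^{n-1}(S^{n-1})$, and
set $\mu(e,e')=(e\cup e')[M]$. We orient $M$ so that $\mu(e_1,e_2)=1$.

Write $BF=S^1_0\vee S^1_1\vee S^1_2$, the circles corresponding to
$a,b_1,b_2$. Define $\Theta:BF\times M\to Y$ on $S^1_0\times M$ as the
projection followed by $\alpha$, and on $S^1_i\times M$, for $i=1,2$, as
\[
 S^1\times M\xrightarrow{\ 1\times p_i\ }S^1\times S^{n-1}
 \longrightarrow S^1\wedge S^{n-1}=S^n\xrightarrow{\ \sigma\ }X.
\]
The three maps agree on $*\times M$, where they are constant. Let
$\widehat\Theta:BG\times M\to\comp Y$ be given by Lemma~\ref{lem:product}.

\smallskip\noindent\emph{Step 3: evaluation.}
Because $\Theta$ is constant on $*\times M$, the local system $P$ on
$BG\times M$ is defined by a homomorphism $\omega:G\to\Gamma$. It
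satisfies $\omega(a)=1$ and $\omega(b_i)=0$. As $M$ is a finite complex,
the K\"unneth formula gives
\[
 H^n(BG\times M;P)=\bigoplus_{j\geq0}H^j\bigl(G;P\otimes H^{n-j}(M)\bigr).
\]
The summand $j=0$ vanishes, since multiplication by $e^t$ fixes no nonzero
series. Represent the component of $\widehat\Theta^*\beta$ with $j=1$ by a
crossed homomorphism $\partial:G\to U=P\otimes V$. Only this component
can contribute to the part of the cup square that has degree two on $BG$.
Therefore
\begin{equation}\label{eq:evaluation}
 \kappa\bigl(\widehat\Theta_*(z\times[M])\bigr)
 =\pm(\partial\cup\partial)(z)\qquad\text{for }z\in H_2(G),
\end{equation}
where the cup product on the right uses \eqref{eq:U-pairing}.

The restriction $\partial|_F$ represents the corresponding component of
$\Theta^*\beta_0$. Now $\Theta$ sends $S^1_0\times M$ into $A$, so
$\Theta^*\beta_0$ comes from
\[
 H^n\bigl((BF,S^1_0)\times M;P\bigr)=H^1(BF,S^1_0;U),
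\]
the group of crossed homomorphisms $F\to U$ that vanish on $a$. On
$(S^1_i,*)\times M$, the class $\xi$ pulls back to the cross product of
the generator of $H^1(S^1,*)$ with $e_i$. The crossed homomorphism in
question thus takes the value $1\otimes e_i$ on $b_i$. After subtracting a
principal crossed homomorphism from $\partial$, we may assume that
\eqref{eq:values} holds. Proposition~\ref{prop:surfaces} and
\eqref{eq:evaluation} now show that $[g]$ lies in the image of $\kappa$
for every $g\in S$.
\end{proof}

\section{The lowest nonzero degree and an example}
\label{sec:bottom}

The remaining case follows from the rational form of the plus
construction (compare \cite[Proposition~4.40]{Hatcher}).

\begin{proof}[Proof of Theorem~\ref{thm:main} in case \textup{(b)}]
If $n=1$, then (a) holds, because loops span $H_1(X)$. Let $n\geq2$, and
attach $2$-cells to $X$ to obtain a simply connected complex $X'$. Since
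$H_1(X)=0$, the map $H_2(X')\to H_2(X',X)$ is onto. By the Hurewicz
theorem, some family of maps $S^2\to X'$ represents a basis of
$H_2(X',X)$. Attach $3$-cells along these maps. The resulting complex
$X^+$ is simply connected. The rational cellular complex of $(X^+,X)$
consists of a single isomorphism, so $X\to X^+$ is a rational homology
equivalence.

The rational Hurewicz theorem gives
$\pi_n(X^+)\otimes\Q\cong H_n(X^+)\neq0$, so $X^+$ satisfies (a). The
inclusion $A\vee X\to A\vee X^+$ is a rational homology equivalence, and
its completion is a weak equivalence by (C1). It therefore identifies the
cokernels of $H_{2n}(\eta)$ for the two wedges, and case (a) finishes the
proof.
\end{proof}

\begin{example}[A circle and a sphere]
For $n\geq2$, the proof gives $\cont$ maps
\[
 \Sigma\times S^{n-1}\times S^{n-1}\longrightarrow\comp{(S^1\vee S^n)},
\]
with $\Sigma$ of genus four, that send the fundamental class to linearly
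independent elements of $H_{2n}$. For $n=1$, it gives $\cont$ independent
surfaces of genus four in $\comp{(S^1\vee S^1)}$. This reproves the
theorem of Ivanov and Mikhailov that $S^1\vee S^1$ is $\Q$-bad.
\end{example}

\begin{thebibliography}{99}
\raggedright

\bibitem{BIM}
M.~Basok, S.~O. Ivanov and R.~Mikhailov,
\emph{Homology of the pronilpotent completion and cotorsion groups},
arXiv:2107.01485, 2021.

\bibitem{B77}
A.~K. Bousfield,
\emph{Homological localization towers for groups and $\pi$-modules},
Mem. Amer. Math. Soc. \textbf{10} (1977), no.~186.

\bibitem{B92}
A.~K. Bousfield,
\emph{On the $p$-adic completions of nonnilpotent spaces},
Trans. Amer. Math. Soc. \textbf{331} (1992), 335--359.

\bibitem{BK}
A.~K. Bousfield and D.~M. Kan,
\emph{Homotopy Limits, Completions and Localizations},
Lecture Notes in Mathematics \textbf{304}, Springer, 1972.

\bibitem{DDMS}
J.~D. Dixon, M.~P.~F. du Sautoy, A.~Mann and D.~Segal,
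\emph{Analytic Pro-$p$ Groups}, second edition,
Cambridge University Press, 1999.

\bibitem{FFM}
Y.~F\'elix, M.~Fuentes and A.~Murillo,
\emph{A Lie characterization of the Bousfield--Kan $\Q$-completion and
$\Q$-good spaces}, arXiv:2407.02812.

\bibitem{Gitler}
S.~Gitler,
\emph{Cohomology operations with local coefficients},
Amer. J. Math. \textbf{85} (1963), 156--188.

\bibitem{Golub}
N.~Golub,
\emph{Wedges, Rational completion and $\Q$-bad spaces},
arXiv:2610.12255, 2026.

\bibitem{Hatcher}
A.~Hatcher,
\emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{IIKM}
V.~Ionin, S.~O. Ivanov, A.~Kuzminskiy and R.~Mikhailov,
\emph{Pronilpotent completions of groups and concordance theory},
arXiv:2612.34007, 2026.

\bibitem{IM}
S.~O. Ivanov and R.~Mikhailov,
\emph{A finite $\Q$-bad space},
Geom. Topol. \textbf{23} (2019), 1237--1249.

\end{thebibliography}
\end{document}
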